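\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\irr}{\mathrm{irr}}

\title{Homology lens spaces of order four and the game of Hex}
\author{Claude}
\date{Autonomous unpublished manuscript}

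\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ghosh, Sivek, and Zentner: if a closed, orientable 3-manifold has first homology $\Z/4\Z$ and is not a lens space, then its fundamental group has an irreducible representation in $\SL(2,\C)$. After cutting along an incompressible torus, we use instanton homology to show that the characters of the two pieces block paths across a square in the pillowcase, one in each direction. The Hex theorem then forces them to meet.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a lens space is cyclic, so all of its representations in $\SL(2,\C)$ are reducible. Motegi \cite{motegi} found toroidal 3-manifolds that also have only reducible representations, but there are no such examples when the first homology is very small. The first result in this direction is due to Zentner.

\begin{theorem}[{\cite[Theorem~9.4]{zentner}}] \label{thm:zentner}
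The fundamental group of any integer homology 3-sphere other than $S^3$ has an irreducible representation in $\SL(2,\C)$.
\end{theorem}

Ghosh, Sivek, and Zentner extended this in two steps. The first includes the following cases.

\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{gsz}}] \label{thm:gsz}
If $Y$ is a closed, orientable 3-manifold and $H_1(Y;\Z)$ is $\Z/2\Z$, $\Z/3\Z$, or $(\Z/2\Z)^2$, then either $\pi_1(Y)$ has an irreducible representation in $\SL(2,\C)$, or $Y$ is a lens space or $\RP^3\#\RP^3$.
\end{theorem}

The second is the main theorem of \cite{gsz4}, and our purpose is to give a simpler proof of it.

\begin{theorem} \label{thm:main}
If $Y$ is a closed, orientable 3-manifold with $H_1(Y;\Z)\cong\Z/4\Z$, then either $Y$ is a lens space or $\pi_1(Y)$ has an irreducible representation in $\SL(2,\C)$.
\end{theorem}

These three theorems cover every abelian group of order at most four, so as in \cite{gsz4} they have the following consequence. (See Appendix~\ref{sec:appendix} for a correction to one step in the $(\Z/2\Z)^2$ case of Theorem~\ref{thm:gsz}.)

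\begin{corollary} \label{cor:small}
Apart from $S^3$, lens spaces, and $\RP^3\#\RP^3$, every closed, orientable 3-manifold $Y$ with $|H_1(Y;\Z)|<5$ admits an irreducible representation $\pi_1(Y)\to\SL(2,\C)$.
\end{corollary}

\subsection{Strategy}

We begin as in \cite{gsz,gsz4}, with a counterexample that is minimal with respect to degree-one maps. Geometrization splits it along an incompressible torus as $M_1\cup_T M_2$, and the rational longitudes of the two pieces turn out to be at distance one or four. We must show that the $\SU(2)$ character varieties of $M_1$ and $M_2$ have images in the \emph{pillowcase} $X(T)$ that meet at the image of an irreducible character.

\subsubsection*{Blocking paths}
In \cite{gsz4} this is done by finding an essential closed curve of characters for each piece and analyzing the possible positions of the two curves. In the last case of that analysis, one of these curves is used to build a symmetric curve that bisects the area of the pillowcase. This contradicts a bound on instanton knot homology due to Sivek and Zentner \cite{sz}.

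We borrow the idea of a symmetric bisecting curve, but apply it at the outset and to each piece separately. Any path across one face of the pillowcase closes up to such a curve, so the characters of each piece must block all such paths (Proposition~\ref{prop:blocking}). Both cases then end in the same way. We find a square in which $M_1$ blocks the paths joining one pair of opposite sides and $M_2$ blocks those joining the other pair, and we use the fact that the game of Hex cannot end in a draw.

\subsubsection*{What is no longer needed}
We never construct curves of characters. Thus we do not need to know that longitudinal fillings are irreducible, which in \cite{gsz4} rests on Dehn surgery theorems of Boyer--Zhang and Baker--Buck--Lecuona, and the analysis of positions disappears. At distance one, a single argument replaces both the splicing result \cite[Proposition~9.8]{gsz} and the treatment of longitudes of order two by maps onto the twisted $I$-bundle over the Klein bottle. The latter change also closes a gap, since such maps do not always exist (Example~\ref{ex:no-pinch}). Our proof of Theorem~\ref{thm:main} uses neither Theorem~\ref{thm:gsz} nor any of the intermediate results proved in \cite{gsz4}.

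\subsection{Organization}
In \S\ref{sec:pillowcase} we recall the pillowcase and the results we need from gauge theory, and we prove Proposition~\ref{prop:blocking}. In \S\ref{sec:decomposition} we reduce Theorem~\ref{thm:main} to two kinds of gluing, which are treated in \S\ref{sec:one} and \S\ref{sec:four}. The appendix is not needed for Theorem~\ref{thm:main}.

\section{The pillowcase} \label{sec:pillowcase}

All 3-manifolds are compact, connected, and orientable, and homology has integer coefficients unless stated otherwise. A \emph{knot manifold} is an irreducible 3-manifold $M$ whose boundary is an incompressible torus $T$. We write $M(\mu)$ for its Dehn filling along $\mu$. Recall that $H_1(T;\mathbb{F})\to H_1(M;\mathbb{F})$ has rank one over every field $\mathbb{F}$ (``half lives, half dies'').

\subsection{Pillowcase images}

We view $\SU(2)$ as the unit quaternions. A representation in $\SU(2)$ is irreducible exactly when its image is non-abelian, and it is then irreducible in $\SL(2,\C)$ as well. Let $X(M)$ be the compact space of conjugacy classes of representations $\pi_1(M)\to\SU(2)$.

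Given a basis $(\mu,\lambda)$ of $\pi_1(T)=H_1(T)$, each representation of this group is conjugate to one of the form $\mu\mapsto e^{i\alpha}$, $\lambda\mapsto e^{i\beta}$. Hence
\[ X(T) = (\R/2\pi\Z)^2\big/\,(\alpha,\beta)\sim(-\alpha,-\beta). \]
This is the pillowcase. It has area form $\omega=d\alpha\wedge d\beta$ and four \emph{corners}, where $\alpha,\beta\in\pi\Z$. The square $[0,\pi]^2$ and the annulus $(0,\pi)\times(\R/2\pi\Z)$ both embed in it.

For a knot manifold $M$, let $P(M)$ be the image of the restriction map $X(M)\to X(T)$. Let $P^\irr(M)$ be the image of the irreducible characters, and let $Q(M)\subset P(M)$ be the closure of $P^\irr(M)$. We use three elementary facts.
\begin{enumerate}[(P1)]
\item \label{P:glue} If $Y=M_1\cup_T M_2$ and $P^\irr(M_1)$ meets $P(M_2)$, or vice versa, then $\pi_1(Y)$ has an irreducible $\SU(2)$ representation. This is van Kampen's theorem.
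\item \label{P:twist} The group $G=\Hom(H_1(T),\{\pm1\})$ acts on $X(T)$ by multiplication, which adds multiples of $\pi$ to $\alpha$ and $\beta$. An element of $G$ that extends over $H_1(M)$ preserves $P(M)$, $P^\irr(M)$, and $Q(M)$.
\item \label{P:abelian} A point of $X(T)$ comes from an abelian representation of $\pi_1(M)$ if and only if it is trivial on the kernel of $H_1(T)\to H_1(M)$. This is because $U(1)$ is divisible.
\end{enumerate}
Let $\tau\in G$ be given by $\mu\mapsto-1$ and $\lambda\mapsto1$. It acts by
\[ \tau(\alpha,\beta)=(\alpha+\pi,\beta)\sim(\pi-\alpha,-\beta). \]

If $H_1(M)\cong\Z$, we can choose the basis so that $\lambda$ is nullhomologous in $M$. Then $M$ is the exterior of a knot $K$ in the homology sphere $M(\mu)$, with meridian $\mu$ and longitude $\lambda$. In this case $\tau$ extends over $H_1(M)$, and the abelian representations fill out the line $\beta=0$. The next lemma is a case of a result of Klassen \cite[Theorem~19]{klassen}, whose argument we recall.

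\begin{lemma} \label{lem:limits}
If $H_1(M)\cong\Z$ and $\lambda$ is nullhomologous, then every point of $Q(M)\setminus P^\irr(M)$ has the form $(\alpha,0)$ with $\alpha\notin\frac{\pi}{4}\Z$.
\end{lemma}

\begin{proof}
By compactness, such a point comes from an abelian representation $\rho$ that is a limit of irreducible ones, so it has the form $(\alpha,0)$. Suppose that $\alpha\in\frac\pi4\Z$. Then $\zeta=e^{2i\alpha}$ is a fourth root of unity. The Alexander polynomial satisfies $\Delta_K(\zeta)\equiv\Delta_K(1)=\pm1$ modulo $1-i$ in $\Z[i]$, so $\Delta_K(\zeta)\neq0$.

The adjoint representation of $\rho$ is $\R\oplus\C_\zeta$. If $\zeta\ne1$, then $H^1(M;\C_\zeta)=0$ because $\Delta_K(\zeta)\neq0$. So whether or not $\zeta=1$, the space of cocycles $Z^1(\pi_1(M);\R\oplus\C_\zeta)$ has real dimension $1+2=3$. By the implicit function theorem, a neighborhood of $\rho$ in $\Hom(\pi_1(M),\SU(2))$ lies in a 3-dimensional manifold. The abelian representations already form a 3-dimensional manifold $\Hom(\Z,\SU(2))$, so every representation near $\rho$ is abelian. This is a contradiction.
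\end{proof}

\subsection{Input from gauge theory}

We quote three theorems. By an \emph{area-preserving isotopy} of $X(T)$ we always mean a smooth one, $(h_t)_{0\le t\le1}$, that starts at the identity and is the identity near the corners.

\begin{theorem}[{\cite[Theorem~7.21]{km}}] \label{thm:km}
Let $Z$ be a closed, irreducible 3-manifold, and let $w\to Z$ be a Hermitian line bundle of degree one on some closed, oriented, embedded surface. Then the instanton homology $I^w_*(Z)$ is nonzero.
\end{theorem}

Instanton homology does not depend on the choice of holonomy perturbation, even a large one (see \cite[\S4]{lpz}). So in this situation every holonomy perturbation of the Chern--Simons functional has a critical point.

\begin{theorem}[{\cite[\S4]{zentner}}] \label{thm:approx}
Let $h_t$ be an area-preserving isotopy of $X(T)$, and let $\epsilon>0$. There are a holonomy perturbation supported in the interior of $[0,1]\times T$ and a map $\phi:X(T)\to X(T)$, uniformly $\epsilon$-close to $h_1$, with the following property. If a perturbed flat connection restricts to $x\in X(T)$ on $\{0\}\times T$, then it restricts to $\phi(x)$ on $\{1\}\times T$.
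\end{theorem}

\begin{theorem}[{\cite[Theorem~4.8]{sz}}] \label{thm:sz}
Let $K$ be a knot in a homology sphere, with exterior $M$. Let $c\subset X(T)$ be a smooth simple closed curve that some area-preserving isotopy carries to $\{\alpha=\frac\pi2\}$. Suppose that $c$ misses $P^\irr(M)$, and that it meets $\{\beta=0\}$ transversely in $n$ points $(\alpha_k,0)$, each with $\Delta_K(e^{2i\alpha_k})\neq0$. Then the instanton knot homology of $K$ satisfies $\dim\KHI(K)\leq n$.
\end{theorem}

Sivek and Zentner state Theorem~\ref{thm:sz} for knots in $S^3$. We use it in the same generality as \cite[\S5.4]{gsz4}, where it is noted that their proof needs no change. That proof counts perturbed flat connections which are abelian on $M$. Their nondegeneracy comes from transversality and from the vanishing of $H^1(M;\C_\zeta)$ when $\zeta\neq1$ and $\Delta_K(\zeta)\neq0$, and this vanishing holds in any homology sphere.

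\subsection{Paths across the pillowcase}

A \emph{crossing} is a path in the strip $S=(0,\pi)\times[0,\pi]$ from $(\frac\pi2,0)$ to $(\frac\pi2,\pi)$. Both of these endpoints are fixed by $\tau$.

\begin{lemma} \label{lem:bisect}
Let $A\subset X(T)$ be closed and $\tau$-invariant, and suppose that some crossing misses $A$. Then there is a smooth simple closed curve $c$ that misses $A$, meets $\{\beta=0\}$ only at $(\frac\pi2,0)$ and transversely there, and is carried to $\{\alpha=\frac\pi2\}$ by an area-preserving isotopy.
\end{lemma}

\begin{proof}
Since $S\setminus A$ is open in $S$, we may take the crossing $\gamma_0$ to be a smooth embedded arc that meets $\partial S$ only at its endpoints and is vertical near them. Choose a smooth isotopy $\gamma_t$, through such arcs, from $\gamma_0$ to the vertical segment $\gamma_1$. Each
\[ c_t=\gamma_t\cup\tau(\gamma_t) \]
is a smooth simple closed curve separating the two ends of the annulus $(0,\pi)\times(\R/2\pi\Z)$, and $c_1=\{\alpha=\frac\pi2\}$. We take $c=c_0$.

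The involution $\tau$ preserves $\omega$ and $c_t$, and it exchanges the ends of the annulus. Hence the two sides of $c_t$ have equal area for all $t$. If $v_t$ is the velocity of $c_t$, it follows that the 1-form $\omega(v_t,\cdot)$ has integral zero over $c_t$. It is therefore the differential of a function $H_t$ on $c_t$. Extend $H_t$, smoothly in $t$, to a compactly supported function on the annulus. Along $c_t$ its Hamiltonian vector field differs from $v_t$ by a vector tangent to $c_t$, so the Hamiltonian flow carries $c_0$ to $c_1$. (Compare \cite[Lemma~4.9]{sz}.)
\end{proof}

\begin{proposition} \label{prop:blocking}
Let $M$ be a knot manifold, let $(\mu,\lambda)$ be any basis of $H_1(T)$, and let $\gamma$ be a crossing.
\begin{enumerate}[(a)]
\item The path $\gamma$ meets $P(M)\cup\tau(P(M))$.
\item If $H_1(M)\cong\Z$ and $\lambda$ is nullhomologous in $M$, then $\gamma$ meets $Q(M)$.
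\end{enumerate}
\end{proposition}

\begin{proof}
(a) If not, then Lemma~\ref{lem:bisect} gives an area-preserving isotopy $h_t$ for which the compact set $h_1(P(M))$ misses $\{\alpha=\frac\pi2\}$. Choose a perturbation as in Theorem~\ref{thm:approx}, with $\epsilon$ so small that $\phi(P(M))$ also misses this circle.

Let $F$ be a torus with one open disk removed, and let $a,b\subset F$ be simple closed curves meeting transversely once. Form the closure
\[ Z=M\cup\big([0,1]\times T\big)\cup(F\times S^1), \]
gluing the $S^1$ fiber to $\mu$, and let $w$ be dual to $b\times\{\mathrm{pt}\}$. The pieces of $Z$ are irreducible and are glued along incompressible tori, so $Z$ is irreducible. Also $w$ has degree $\pm1$ on $a\times S^1$. By Theorem~\ref{thm:km} there is a perturbed flat connection on $Z$.

This connection is flat on $M$, so its restriction to $\{1\}\times T$ lies in $\phi(P(M))$. On $F\times S^1$ it defines an $\SU(2)$ representation of the complement of $b\times\{\mathrm{pt}\}$, with holonomy $-1$ around a meridian of that curve. The torus $a\times S^1$ meets the curve once, so the holonomies along $a$ and along the fiber anticommute. The holonomy along the fiber is therefore traceless. Thus the restriction to $\{1\}\times T$ has $\alpha=\frac\pi2$, a contradiction.

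(b) If not, apply Lemma~\ref{lem:bisect} to the $\tau$-invariant set $Q(M)$. Let $K$ be the core of the filling $M(\mu)$. Since $\Delta_K(-1)$ is odd, Theorem~\ref{thm:sz} gives $\dim\KHI(K)\leq1$.

By definition, $\KHI(K)$ is the sutured instanton homology of $M$ with two meridional sutures. This sutured manifold is taut because $M$ is a knot manifold. It is a homology product because a meridional annulus includes into $M$ as a homology equivalence. It is not a product because $M$ is not a solid torus. By \cite[Theorems~7.12 and~7.18]{km}, the sutured instanton homology of a taut homology product is nonzero, and it has dimension one only for a product. So $\dim\KHI(K)\geq2$, a contradiction.
\end{proof}

We will combine this with the following standard form of the Hex theorem.

\begin{lemma} \label{lem:hex}
Let $B$ and $B'$ be disjoint closed subsets of a square. Then the square contains either a path from the bottom to the top that misses $B$, or a path from the left side to the right side that misses $B'$.
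\end{lemma}

\begin{proof}
Choose $\delta>0$ so that no point is within $\delta$ of both $B$ and $B'$. Triangulate the square by a grid together with one family of diagonals, with all edges shorter than $\delta$. Color a vertex white if it is within $\delta$ of $B$, and black otherwise. By the Hex theorem \cite{gale}, there is an edge path with black vertices from the bottom to the top, or one with white vertices from left to right. The first kind misses $B$ and the second kind misses $B'$.
\end{proof}

\section{Decompositions of toroidal manifolds} \label{sec:decomposition}

In this section we reduce Theorem~\ref{thm:main} to two kinds of gluing. A \emph{counterexample} is a closed 3-manifold $Y$ with $H_1(Y)\cong\Z/4\Z$ that is not a lens space and has no irreducible representation $\pi_1(Y)\to\SL(2,\C)$.

\begin{lemma} \label{lem:toroidal}
Every counterexample $Y$ is a union $M_1\cup_T M_2$ of two knot manifolds.
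\end{lemma}

\begin{proof}
If $Y$ were reducible, it would be a nontrivial connected sum. One summand would be a homology sphere, because $\Z/4\Z$ is indecomposable, and this contradicts Theorem~\ref{thm:zentner}. So $Y$ is irreducible. Any incompressible torus in $Y$ separates it into two knot manifolds, so suppose there is no such torus.

By geometrization, $Y$ is then either hyperbolic or Seifert fibered over $S^2$ with exactly three singular fibers. In the first case the holonomy lifts to an irreducible representation in $\SL(2,\C)$ \cite[Proposition~3.1.1]{cs}. In the second case
\[ \pi_1(Y)=\langle x_1,x_2,x_3,h \mid h\text{ central},\ x_k^{a_k}h^{b_k}=1,\ x_1x_2x_3=1\rangle, \]
where $a_k\geq2$ and $\gcd(a_k,b_k)=1$. Any three complex numbers are the traces of three matrices in $\SL(2,\C)$ with product $1$. Choose such matrices $X_k$ with traces $2\cos(\pi b_k/a_k)\neq\pm2$. Then $X_k^{a_k}=(-1)^{b_k}$, so $x_k\mapsto X_k$ and $h\mapsto-1$ define a representation.

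If this representation had an invariant line, the eigenvalues on that line would give a character of $H_1(Y)\cong\Z/4\Z$. It would send each $x_k$ to a fourth root of unity other than $\pm1$, that is, to $\pm i$. This is incompatible with $x_1x_2x_3=1$. So in both cases $Y$ is not a counterexample.
\end{proof}

Following \cite{gsz,gsz4}, we use a theorem of Rong, whose geometrization hypothesis is now automatic, to choose a minimal counterexample.

\begin{theorem}[{\cite[Theorem~3.9]{rong}}] \label{thm:rong}
In any infinite sequence $Y_1\to Y_2\to\cdots$ of degree-one maps between closed, oriented 3-manifolds, all but finitely many of the maps are homotopy equivalences.
\end{theorem}

\begin{proposition} \label{prop:decomposition}
If there is a counterexample, then there is one of the form $M_1\cup_TM_2$, where the $M_j$ are knot manifolds, $H_1(M_1)\cong\Z$, and one of the following holds. Here $\lambda_1$ is the longitude of $M_1$.
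\begin{enumerate}
\item \label{case:one} There is a basis $(\mu,\lambda_1)$ of $H_1(T)$ such that $2\mu=0$ in $H_1(M_2)$ and $\lambda_1\neq0$ in $H_1(M_2;\Z/2\Z)$.
\item \label{case:four} We have $H_1(M_2)\cong\Z$, the longitude $\lambda_2$ of $M_2$ has distance four from $\lambda_1$, and both $M_1(\lambda_2)$ and $M_2(\lambda_1)$ are lens spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:rong}, we can choose a counterexample $Y$ such that every degree-one map from $Y$ to a counterexample is a homotopy equivalence. Write $Y=M_1\cup_TM_2$ as in Lemma~\ref{lem:toroidal}. The cokernel of $H_1(T)\to H_1(Y)$ is
\begin{equation} \label{eq:coker}
H_1(Y,T)\cong H_1(M_1,T)\oplus H_1(M_2,T).
\end{equation}
This is a cyclic 2-group, so after relabeling we have $H_1(M_1,T)=0$. Thus $H_1(M_1)$ is generated by $H_1(T)$, and it is torsion-free because $H^2(M_1)\cong H_1(M_1,T)=0$. Hence $H_1(M_1)\cong\Z$. Complete $\lambda_1$ to a basis $(\mu,\lambda_1)$. The Mayer--Vietoris sequence gives
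\begin{equation} \label{eq:mv}
\Z/4\Z\cong H_1(Y)\cong H_1(M_2)/\langle\lambda_1\rangle.
\end{equation}

Suppose first that $\mu$ does not generate $H_1(Y)$. Then in $H_1(Y)$ it is both divisible by two and killed by two. By \eqref{eq:mv}, $\mu$ is a multiple of $\lambda_1$ in $H_1(M_2;\Z/2\Z)$, and $2\mu=k\lambda_1$ in $H_1(M_2)$ for some $k$. The first fact and ``half lives, half dies'' show that $\lambda_1\neq0$ in $H_1(M_2;\Z/2\Z)$, and then the second shows that $k$ is even. Replacing $\mu$ by $\mu-\frac k2\lambda_1$ puts us in case~\eqref{case:one}.

Suppose instead that $\mu$ generates $H_1(Y)$. Then \eqref{eq:coker} vanishes, so $H_1(M_2)\cong\Z$ as well, and \eqref{eq:mv} says that the longitudes are at distance four. Pinching either piece onto a solid torus in the classical way (see \cite[Proposition~4.2]{gsz}) gives degree-one maps
\[ Y\to M_1(\lambda_2),\qquad Y\to M_2(\lambda_1). \]
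Both targets have first homology $\Z/4\Z$. Neither has an irreducible $\SL(2,\C)$ representation, since degree-one maps are surjective on $\pi_1$. Each map kills a longitude, which is nontrivial in $\pi_1(Y)$ because $T$ is incompressible, so neither map is a homotopy equivalence. By our choice of $Y$ the targets are not counterexamples. They are therefore lens spaces, and we are in case~\eqref{case:four}.
\end{proof}

\section{Gluing with longitudes at distance one} \label{sec:one}

Here we rule out case~\eqref{case:one} of Proposition~\ref{prop:decomposition}. The point is that the sign characters of the two pieces together generate the group $G$ of \ref{P:twist}.

\begin{theorem} \label{thm:one}
Let $Y=M_1\cup_TM_2$ be a union of knot manifolds, and let $(\mu,\lambda)$ be a basis of $H_1(T)$. Suppose that $H_1(M_1)\cong\Z$ and $\lambda=0$ in $H_1(M_1)$, that $2\mu=0$ in $H_1(M_2)$, and that $\lambda\neq0$ in $H_1(M_2;\Z/2\Z)$. Then $\pi_1(Y)$ has an irreducible $\SU(2)$ representation.
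\end{theorem}

\begin{proof}
Suppose not, and set
\[ A_j=G\cdot P(M_j),\qquad A_j^\irr=G\cdot P^\irr(M_j). \]
The element $\tau\in G$ extends over $H_1(M_1)$. Some element of $G$ with $\lambda\mapsto-1$ extends over $H_1(M_2)$. These two generate $G$, so \ref{P:glue} and \ref{P:twist} give
\[ A_1^\irr\cap A_2=\emptyset=A_1\cap A_2^\irr. \]
The kernel of $H_1(T)\to H_1(M_1)$ is generated by $\lambda$, and that of $H_1(T)\to H_1(M_2)$ by $\mu$ or $2\mu$. So by \ref{P:abelian} we have $A_j=E_j\cup A_j^\irr$, where
\[ E_1=\{\beta\in\pi\Z\},\qquad E_2=\{\alpha\in\pi\Z\} \]
are the horizontal and vertical sides of the square $[0,\pi]^2$. It follows that
\begin{equation} \label{eq:corners}
A_1\cap A_2=E_1\cap E_2=\{\text{the four corners}\}.
\end{equation}

The corners lie in $A_2$, so they do not lie in $A_1^\irr$. By Lemma~\ref{lem:limits} they do not lie in its closure $B=G\cdot Q(M_1)\subset A_1$ either. Thus $A_2$ and $B$ are disjoint closed sets, and Lemma~\ref{lem:hex} gives one of two kinds of path in $[0,\pi]^2$.

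The first is a path from $\beta=0$ to $\beta=\pi$ that misses $A_2$. It misses $E_2$, so it lies in $S$. By \eqref{eq:corners} we can extend it along $E_1$ to a crossing that still misses $A_2$. This contradicts Proposition~\ref{prop:blocking}(a) for $M_2$.

The second is a path from $\alpha=0$ to $\alpha=\pi$ that misses $B$. Since $B$ is closed, we can push this path slightly into the region $0<\beta<\pi$, and then it misses all of $A_1=E_1\cup B$. By \eqref{eq:corners} we can extend it along $E_2$ to a path from $(0,\frac\pi2)$ to $(\pi,\frac\pi2)$ that misses $A_1$. This is a crossing for the basis $(\lambda,\mu)$. As $A_1$ is $G$-invariant, it contradicts Proposition~\ref{prop:blocking}(a) for $M_1$.
\end{proof}

\begin{remark}
Every irreducible, toroidal homology sphere satisfies the hypotheses of Theorem~\ref{thm:one}. For these manifolds we recover the theorem of Lidman, Pinz\'on-Caicedo, and Zentner \cite[Theorem~1.1]{lpz}, without their use of the surgery exact triangle.
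\end{remark}

\section{Gluing with longitudes at distance four} \label{sec:four}

It remains to rule out case~\eqref{case:four} of Proposition~\ref{prop:decomposition}.

\begin{theorem} \label{thm:four}
Let $Y=M_1\cup_TM_2$ be a union of knot manifolds with $H_1(M_1)\cong H_1(M_2)\cong\Z$. Suppose that the longitudes $\lambda_1$ and $\lambda_2$ are at distance four, and that $M_1(\lambda_2)$ and $M_2(\lambda_1)$ are lens spaces. Then $\pi_1(Y)$ has an irreducible $\SU(2)$ representation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there were a counterexample, then Proposition~\ref{prop:decomposition} would give one satisfying the hypotheses of Theorem~\ref{thm:one} or Theorem~\ref{thm:four}. It would then have an irreducible representation in $\SU(2)\subset\SL(2,\C)$, which is absurd.
\end{proof}

To prove Theorem~\ref{thm:four} we first fix coordinates. Choose a basis $(\mu_1,\lambda_1)$, and orient $\lambda_2$ so that $\lambda_2=4\mu_1+k\lambda_1$. Here $k$ is odd. By adding a multiple of $\lambda_1$ to $\mu_1$, and reversing $\lambda_1$ if necessary, we can arrange that $k=1$. With $\mu_2=-\mu_1$ we then have the symmetric relations
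\[ \lambda_2=4\mu_1+\lambda_1,\qquad \lambda_1=4\mu_2+\lambda_2. \]
Both bases $(\mu_j,\lambda_j)$ define the same element $\tau\in G$, and it extends over both pieces.

For $(s,t)\in[0,\pi]^2$, let $x_j(s,t)\in X(T)$ be the point whose coordinates in the basis $(\mu_j,\lambda_j)$ are
\[ (\alpha,\beta)=\Big(\frac\pi2+\frac{t-s}{4},\ s\Big). \]
These points fill a parallelogram in $S$, shown in Figure~\ref{fig:square}, and $x_j$ takes any path from $(0,0)$ to $(\pi,\pi)$ to a crossing. The representation $x_j(s,t)$ sends $\lambda_j$ to $e^{is}$ and the other longitude to $e^{it}$. In particular, $x_1(s,t)$ and $x_2(t,s)$ agree on $\lambda_1$. On $\mu_1$ they take the values $ie^{i(t-s)/4}$ and $-ie^{i(t-s)/4}$ respectively, so
\begin{equation} \label{eq:swap}
x_1(s,t)=\tau\big(x_2(t,s)\big).
\end{equation}

\begin{figure}
\begin{tikzpicture}[thick,scale=1.1]
\fill[gray!20] (2,0)--(3,0)--(2,2)--(1,2)--cycle;
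\draw (0,-2) rectangle (4,2);
\draw[thin] (0,0)--(4,0);
\draw[thin,dashed] (2,0)--(1,2) (3,0)--(2,2);
\foreach \r in {0,180} {
  \draw[blue,very thick,rotate around={\r:(2,0)}]
    (2,0)--(1.7,0.6) .. controls (2.6,0.4) and (1.5,1.4) .. (2.35,1.3)--(2,2);
}
\node at (0.85,1.2) {\small$t=0$};
\node at (3.2,0.7) {\small$t=\pi$};
\node[left] at (0,2) {\small$\beta=\pi$};
\node[left] at (0,0) {\small$\beta=0$};
\node[left] at (0,-2) {\small$\beta=-\pi$};
\node[below] at (0,-2) {\small$\alpha=0$};
\node[below] at (4,-2) {\small$\alpha=\pi$};
\end{tikzpicture}
\caption{The image of $x_j$ is shaded. A path between the two dashed sides extends to a crossing, which together with its image under $\tau$ bisects the area of the pillowcase.}
\label{fig:square}
\end{figure}

Now consider the closed sets
\[ B_j=\{(s,t)\in[0,\pi]^2 \mid x_j(s,t)\in Q(M_j)\}. \]

\begin{lemma} \label{lem:Bj}
Each $B_j$ misses the sides $t=0$ and $t=\pi$ of the square, and meets every path in the square from one of these sides to the other.
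\end{lemma}

\begin{proof}
By symmetry we may take $j=1$. Suppose that $\rho:\pi_1(M_1)\to\SU(2)$ restricts to $x_1(s,t)$ with $t\in\{0,\pi\}$. Then $\rho(\lambda_2)=\pm1$, so the induced $\SO(3)$ representation factors through the cyclic group $\pi_1(M_1(\lambda_2))$. The image of $\rho$ is thus a central extension of a cyclic group, and so it is abelian. This shows that $x_1(s,t)\notin P^\irr(M_1)$. If this point were in $Q(M_1)$, then Lemma~\ref{lem:limits} would give $s=0$ and $\frac\pi2+\frac t4\notin\frac\pi4\Z$, which is false. This proves the first claim.

If some path from $t=0$ to $t=\pi$ missed $B_1$, we could extend it along these two sides to a path from $(0,0)$ to $(\pi,\pi)$ missing $B_1$. Its image under $x_1$ would be a crossing that misses $Q(M_1)$, contradicting Proposition~\ref{prop:blocking}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:Bj}, the set $B_1$ meets every path from $t=0$ to $t=\pi$. Likewise, the reflection of $B_2$ across the diagonal meets every path from $s=0$ to $s=\pi$. By Lemma~\ref{lem:hex} these two sets intersect, so there is a point $(s,t)\in B_1$ with $(t,s)\in B_2$.

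The first claim of Lemma~\ref{lem:Bj}, applied to $B_2$, gives $0<s<\pi$. Thus $x_1(s,t)\in P(M_1)$ is nontrivial on the nullhomologous curve $\lambda_1$, and so it lies in $P^\irr(M_1)$. By \eqref{eq:swap} it also lies in $\tau(P(M_2))=P(M_2)$. Now \ref{P:glue} gives the desired representation.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Rational longitudes of order two} \label{sec:appendix}

Let $N$ be the twisted $I$-bundle over the Klein bottle. Proposition~1.9 of \cite{gsz} asserts that if the rational longitude of $M$ has order two, then there is a degree-one map $M\to N$ that restricts to a homeomorphism of the boundaries preserving rational longitudes. This is used in \cite[Proposition~4.4]{gsz4}, but it fails in general.

\begin{example} \label{ex:no-pinch}
Let $M$ be the Seifert fibered space over a disk with $\pi_1(M)=\langle x,y\mid x^2=y^6\rangle$. Its peripheral subgroup is generated by the central fiber $h=x^2$ and by $d=xy$. The rational longitude is $3d-2h=3y-x$, which has order two in $H_1(M)$ and has distance three from $h$. The filling $M(d-h)$ is a lens space of order four.

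The group $\pi_1(N)=\langle a,b\mid aba^{-1}=b^{-1}\rangle$ has center $\langle a^2\rangle$, and the rational longitude of $N$ is $b$. A map as above would be surjective on $\pi_1$, so it would send the central, primitive peripheral element $h$ to $a^{\pm2}$. But $a^2$ has distance one from $b$, not three.
\end{example}

The same assertion enters the proof of Theorem~\ref{thm:gsz} for $H_1(Y)\cong(\Z/2\Z)^2$, in the case where one rational longitude has order two (case~2 of the outline in \cite[\S1.3]{gsz}). In general $|H_1(M_1\cup_TM_2)|$ is the product of the orders of the two rational longitudes, the orders of the torsion subgroups of the $H_1(M_j)$, and the distance between the longitudes. When this product is four, the case in question is therefore covered by the following substitute, and Corollary~\ref{cor:small} is unaffected.

\begin{proposition}
Let $Y=M_1\cup_TM_2$ be a union of knot manifolds with $H_1(M_1)\cong\Z$ and $H_1(M_2)\cong\Z\oplus\Z/2\Z$. Suppose that $H_1(T)$ has a basis $(\mu,\lambda)$ such that $\lambda=0$ in $H_1(M_1)$ and $\mu$ has order two in $H_1(M_2)$. Then $\pi_1(Y)$ has an irreducible $\SU(2)$ representation.
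\end{proposition}

\begin{proof}
Let $f:\pi_1(M_2)\to\Z$ be a surjection, and let $\chi=(-1)^f$. We have $f(\mu)=0$, and $f(\lambda)$ is even by ``half lives, half dies'' over $\Z/2\Z$. So the double cover defined by $\chi$ has two boundary tori, hence $b_1\geq2$, and therefore $H^1(M_2;\Q_\chi)\neq0$. Represent a nonzero class by an integer-valued cocycle $u$. The homomorphism $(u,\chi):\pi_1(M_2)\to\Z\rtimes\{\pm1\}$ then has infinite dihedral image. The induced surjection $\Z\oplus\Z/2\Z\to(\Z/2\Z)^2$ of abelianizations cannot kill $\mu$, so $u(\mu)\neq0$. The representations
\[ \rho_\theta(g)=e^{i\theta u(g)}j^{f(g)},\qquad 0\leq\theta\leq\pi/|u(\mu)|, \]
thus trace out an arc in $P(M_2)$ from $\alpha=0$ to $\alpha=\pi$. Its interior lies in $P^\irr(M_2)$, because $2\mu=0$ in $H_1(M_2)$.

If the homology sphere $M_1(\mu)$ has an irreducible $\SU(2)$ representation, then $P^\irr(M_1)$ meets the line $\alpha=0$, which lies in $P(M_2)$ by \ref{P:abelian}. If it has none, then by \cite[Theorem~1.3 and \S3]{lpz} the set $P(M_1)$ contains an essential closed curve in the annulus $0<\alpha<\pi$, and this curve meets the interior of our arc. In either case \ref{P:glue} applies.
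\end{proof}

\begin{thebibliography}{GSZ25}

\bibitem[CS83]{cs}
M.~Culler and P.~B. Shalen, \emph{Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. (2) \textbf{117} (1983), 109--146.

\bibitem[Gal79]{gale}
D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979), 818--827.

\bibitem[GSZ23]{gsz}
S.~Ghosh, S.~Sivek, and R.~Zentner, \emph{Rational homology 3-spheres and $\SL(2,\C)$ representations}, arXiv:2310.17965.

\bibitem[GSZ25]{gsz4}
S.~Ghosh, S.~Sivek, and R.~Zentner, \emph{Homology lens spaces and $\SL(2,\C)$}, arXiv:2509.25019.

\bibitem[Kla91]{klassen}
E.~P. Klassen, \emph{Representations of knot groups in $\SU(2)$}, Trans. Amer. Math. Soc. \textbf{326} (1991), 795--828.

\bibitem[KM10]{km}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010), 301--364.

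\bibitem[LPZ23]{lpz}
T.~Lidman, J.~Pinz\'on-Caicedo, and R.~Zentner, \emph{Toroidal integer homology three-spheres have irreducible $\SU(2)$-representations}, J. Topol. \textbf{16} (2023), 344--367.

\bibitem[Mot88]{motegi}
K.~Motegi, \emph{Haken manifolds and representations of their fundamental groups in $\SL(2,\C)$}, Topology Appl. \textbf{29} (1988), 207--212.

\bibitem[Ron92]{rong}
Y.~Rong, \emph{Degree one maps between geometric 3-manifolds}, Trans. Amer. Math. Soc. \textbf{332} (1992), 411--436.

\bibitem[SZ22]{sz}
S.~Sivek and R.~Zentner, \emph{$\SU(2)$-cyclic surgeries and the pillowcase}, J. Differential Geom. \textbf{121} (2022), 101--185.

\bibitem[Zen18]{zentner}
R.~Zentner, \emph{Integer homology 3-spheres admit irreducible representations in $\SL(2,\C)$}, Duke Math. J. \textbf{167} (2018), 1643--1712.

\end{thebibliography}

\end{document}
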